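\documentclass[preprint,aps,prb,amsmath,amssymb]{revtex4-2}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\br}{{\bf r}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bn}{{\bf n}}
\newcommand{\by}{{\bf y}}
\begin{document}
\title{Complete Impurity Scattering Amplitudes from One
Two-Protrusion STM Image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine exactly what a scanning tunneling microscope (STM) image
reveals about an arbitrary localized impurity, static or fluctuating,
in a two-dimensional electron gas. Every time-reversal-symmetric tip,
whatever its number of protrusions, yields the reciprocal part of the
scattering amplitude and nothing else. One image from a two-protrusion
tip yields the entire complex amplitude if and only if the tip's
interference term is not real and the two copies of the impurity in
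the double image do not overlap. For a free moment with angular
momenta up to $L$, one line scan suffices. At a suitable separation
its sensitivity to noise is polynomial in $L$, whereas that of a
single protrusion kept outside the centrifugal barrier is exponential.
\end{abstract}
\maketitle

The standing waves that a scanning tunneling microscope (STM) records
around an adatom carry information about how the adatom scatters
surface electrons \cite{Crommie}. Such images are now a standard probe
of quantum materials \cite{Rhodes}. They are usually compared with a
model impurity having a few parameters. To leading order at large
distance they contain only the amplitude for backscattering.

Other scattering angles become accessible if electrons enter at one
contact and leave at another \cite{Niu}. That signal is of fourth
order in the tunneling matrix element, and its small size has
restricted its use \cite{Leeuwenhoek}. Flatt\'e and Byers \cite{FB}
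observed that a single tip with two protrusions senses the nonlocal
Green function already at second order. They calculated the signal of
a freely rotating $d$-resonance and showed that its fourfold structure
is visible. Khotkevych {\it et al.} \cite{Khot} treated a buried
$s$-wave scatterer in this geometry and used an Aharonov-Bohm phase to
find its depth. Poliakov and Panigrahi \cite{Fork} recently proposed a
superconducting version, from which a gap function can be fitted up to
complex conjugation. Each of these three works assumes a particular
impurity.

Less is known about an impurity for which no model is assumed. Chan
and Heller \cite{Chan} obtained two-tip quantities from one-tip data
by a least-squares fit, for assemblies of $s$-wave point scatterers.
There are uniqueness theorems for potentials based on the imaginary
part of the Green function, but they require its two arguments to vary
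independently \cite{AHN,Novikov}, which a rigid tip does not allow.
With coincident arguments, Liu \cite{Liu} has shown that data at one
frequency determine the shape of a hard-walled cavity.

In this Letter we solve the problem for a rigid tip and an arbitrary
localized impurity, which may be strong, anisotropic, interacting and
inelastic. There are three results. (I) We identify the exact
information content of an image. For every time-reversal-symmetric
tip, including that of Ref.~\cite{FB}, it is the reciprocal part of
the scattering amplitude. Such a tip cannot tell a fluctuating
$d$-resonance from an orbitally polarized one. (II) We give a
necessary and sufficient condition for one two-protrusion image, at
one voltage, to determine the whole amplitude. It is met by a
sufficiently wide tip threaded by a magnetic flux. (III) For a free
moment we bound the effect of noise from above for two protrusions and
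from below for one. The bounds show that the advantage proposed in
Ref.~\cite{FB} is one of stability, and that it grows exponentially
with the angular momentum.

As in Ref.~\cite{FB}, we take an isotropic ballistic surface band,
pointlike protrusions, zero temperature and the lowest order in
tunneling, and we leave spin implicit. Lengths are in units of
$k_V^{-1}$, where $k_V$ is the wavenumber at the applied voltage, and
$\hbar^2/2m^*=1$.

With the tip at $\bR$ and its protrusions above the points
$\bR+\bd_j$, tunneling is described by
\begin{equation}
H_T=\sum_j W_j\,\psi^\dagger({\bf x}_j)\,\phi(\bR+\bd_j)+{\rm H.c.},
\end{equation}
where $\psi$ and $\phi$ are the electron fields of the tip and the
sample. The golden rule involves the tip only through the matrix
$C_{ij}\propto W_iW_j^*\sum_\nu\psi_\nu^*({\bf x}_i)
\psi_\nu({\bf x}_j)\delta(\epsilon_\nu)$, where $\psi_\nu$ are the tip
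eigenstates. This matrix is Hermitian and nonnegative, and we
normalize its trace to one. It multiplies the sample's spectral
function $(i/2\pi)[G(\br,\br')-G(\br',\br)^*]$, where $G$ is the
retarded Green function. Hence $dI/dV$ is proportional to
\begin{equation}
\sigma(\bR)=-4\,\im\sum_{ij}C_{ij}\,G(\bR+\bd_i,\bR+\bd_j).
\label{sigma}
\end{equation}
For two protrusions we set $\bd_{1,2}=\pm\bd/2$ and $\gamma=C_{12}$,
so that $|\gamma|\le 1/2$. Unequal protrusions and partial coherence
are both allowed.

If the tip and barrier are time-reversal symmetric, $C$ is real. A
magnetic field parallel to the surface can thread a flux $\Phi$ through
the loop formed by the protrusions and the sample. For the wire-like
tip of Ref.~\cite{FB} this multiplies $\gamma$ by $e^{ie\Phi/\hbar}$,
and it has no orbital effect on a two-dimensional band. A loop of area
$(300\,\text{\AA})^2$ acquires a phase $\pi/4$ at about $0.6$~T. We
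neglect the Zeeman splitting of the band.

We assume only that the impurity is in a stationary state and couples
to the electrons inside a known compact convex region $\Omega$. The
equations of motion then give $G=G_0+G_0TG_0$, where the exact
many-body $T$-matrix is supported in $\Omega\times\Omega$. Here
$G_0=-(i/4)H_0$, and $H_m$ is the outgoing Hankel function. Outside
$\Omega$ we therefore have
\begin{align}
G(\br,\br')&=-\tfrac{i}{4}\left[H_0(|\br-\br'|)+u(\br,\br')\right],\\
u(\br,\br')&=\int d\by\,d\by'\,H_0(|\br-\by|)\,\tau(\by,\by')\,
H_0(|\br'-\by'|),\label{u}
\end{align}
with $\tau=-iT/4$. We allow $\tau$ to be any distribution supported in
$\Omega\times\Omega$. Let $\bn$ and $\bn'$ be unit vectors at angles
$\theta$ and $\theta'$. The amplitude for an electron that comes from
the direction $\theta'$ to leave in the direction $\theta$ is
\begin{equation}
f(\theta,\theta')=\int d\by\,d\by'\,e^{-i\bn\cdot\by}\,\tau(\by,\by')\,
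e^{-i\bn'\cdot\by'}=\sum_{mn}f_{mn}e^{im\theta+in\theta'}.
\end{equation}
It is analytic in both angles, and $\theta=\theta'$ is backscattering.
The operator $S-1$, where $S$ is the one-electron $S$-matrix, has the
kernel $f(\theta,\theta'+\pi)/\pi$. Outside a disk containing $\Omega$,
Graf's addition theorem \cite{DLMF} gives
\begin{equation}
u(\br,\br')=\sum_{mn}f_{mn}h_m(r)h_n(r')e^{im\theta+in\theta'},
\qquad h_m=i^mH_m=h_{-m}.\label{graf}
\end{equation}
Since $u$ is real-analytic outside $\Omega$, knowing $f$ is equivalent
to knowing $G$ between all pairs of exterior points.

For a function of two arguments, a superscript $t$ will denote
exchange of the arguments, and $f_\pm=(f\pm f^t)/2$. The reciprocal
part is $f_+$. The part $f_-$ vanishes under time-reversal symmetry; it
describes, for example, skew scattering from a polarized orbital
moment.

Equation (\ref{sigma}) now becomes
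\begin{equation}
\sigma(\bR)=\sigma_\infty+\re U(\bR,\bR),\qquad
U(\br,\br')=\sum_{ij}C_{ij}\,u(\br+\bd_i,\br'+\bd_j),\label{U}
\end{equation}
where $\sigma_\infty=\sum_{ij}C_{ij}J_0(|\bd_i-\bd_j|)>0$ is the
conductance of the clean surface. The function $U$ has the form
(\ref{u}), with sources in the displaced copies
$\Omega_i=\Omega-\bd_i$ of the impurity. Its amplitude is
\begin{equation}
F=Mf,\qquad M(\theta,\theta')=\sum_{ij}C_{ij}\,
e^{i\bn\cdot\bd_i+i\bn'\cdot\bd_j}.
\end{equation}
By an {\it image} we mean the values of $\sigma$ on any open patch of
the unbounded region outside the copies.

{\it (I) For a given tip, two impurities have the same image if and
only if they have the same $(Mf)_+$.}

By linearity we may let $U$ and $F$ refer to the difference of the two
impurities. If $F_+=0$, then Eq.~(\ref{graf}) and analytic continuation
give $U_+=0$, and so $U(\bR,\bR)=0$. Conversely, suppose that
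$\re U(\bR,\bR)$ vanishes on the patch. By analyticity it vanishes for
all large $R$. Hankel's expansion gives
\begin{equation}
H_0(|\bR-\by|)\sim\sqrt{\frac{2}{\pi R}}\,e^{i(R-\pi/4)}
\sum_{j\ge0}\frac{D_j\,e^{-i\bn\cdot\by}}{R^j},\quad
D_j=\frac{1}{j!\,(2i)^j}\prod_{l=1}^j
\left[\partial_\theta^2+(l-\tfrac12)^2\right],\label{hankel}
\end{equation}
where $\bR=R\bn$ and the form of $D_j$ follows by substituting the
series in the Helmholtz equation. The expansion and its
$\by$-derivatives are uniform for bounded $\by$, so it may be inserted
in Eq.~(\ref{u}). With $D'_l$ acting on $\theta'$, the result is
\begin{equation}
\re U(\bR,\bR)\sim\frac{2}{\pi}\sum_{p\ge0}
\frac{\im[e^{2iR}c_p(\theta)]}{R^{p+1}},\qquad
c_p=\sum_{j+l=p}D_jD'_l\,F\,\Big|_{\theta'=\theta}.\label{series}
\end{equation}
Every $c_p$ must vanish, since the first nonzero one would dominate
along a suitable sequence $R\to\infty$. (Novikov \cite{Novikov}
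recovers a single outgoing wave from its imaginary part in this way.)

The operator that defines $c_p$ is symmetric in $\theta$ and
$\theta'$, so only $F_+$ contributes. It has order $2p$, and its
leading part is
$(\partial_\theta^2+\partial_{\theta'}^2)^p/[p!\,(2i)^p]$. Now $F_+$ is
analytic and even in $\theta-\theta'$. If it is not identically zero,
there are an integer $p\ge0$ and a function $b\not\equiv0$ such that
\begin{equation}
F_+=(\theta-\theta')^{2p}\,b\!\left(\tfrac{\theta+\theta'}{2}\right)
+O\!\left((\theta-\theta')^{2p+2}\right).
\end{equation}
Only the term with $2p$ derivatives in $\theta-\theta'$ then survives
in $c_p$, so that
\begin{equation}
c_p(\theta)=(-i)^p\,\frac{(2p)!}{p!}\,b(\theta)\not\equiv0 .
\end{equation}
This contradiction proves (I).

For real $C$ we have $M=M^t$ and $(Mf)_+=Mf_+$. The analytic function
$M$ is not identically zero, because the average of
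$M(\theta,\theta+\pi)$ is $\sigma_\infty$. The image is therefore
equivalent to $f_+$, for any number of protrusions. In particular a
single protrusion determines $f_+$ at all angles, through the
subleading terms in Eq.~(\ref{series}). This extends the finding of
Ref.~\cite{Chan} to every reciprocal impurity. A smooth, compactly
supported potential in two dimensions is determined by its amplitude
at one energy \cite{Bukhgeim}, so it is also determined by one
ordinary STM image.

The part $f_-$ requires a complex $C$, and hence at least two
protrusions. One might expect that it also requires a second image,
since $(Mf)_+$ is a single symmetric function. The finite size of the
impurity makes the second image unnecessary.

{\it (II) One two-protrusion image determines $f$ for every impurity in
$\Omega$ if and only if $\im\gamma\ne0$ and the copies $\Omega_1$ and
$\Omega_2$ are disjoint. For a disk of radius $a$ the second condition
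is $d>2a$.}

Suppose both conditions hold. By (I) the image determines
\begin{equation}
U_+(\br,\br')=\sum_{ij}B_{ij}(\br+\bd_i,\br'+\bd_j),\qquad
B_{ij}=\tfrac12\left(C_{ij}u+C_{ji}u^t\right)\label{blocks}
\end{equation}
throughout the connected exterior of the two copies. To separate the
four terms we use the uniqueness of the decomposition of an outgoing
wave, which is known from multiple-scattering theory \cite{Grote}. Let
$v_1$ and $v_2$ be outgoing waves with sources in $\Omega_1$ and
$\Omega_2$, and let $v_1+v_2=0$ outside both. Define $v$ to be $v_1$
outside $\Omega_1$ and $-v_2$ outside $\Omega_2$. Because the copies
are disjoint, $v$ is an outgoing solution of the Helmholtz equation in
the whole plane. Such a solution is zero \cite{Colton}, so
$v_1=v_2=0$.

If the sum in Eq.~(\ref{blocks}) vanishes, this argument in the
variable $\br$ shows that the sum over $j$ vanishes for each $i$. The
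same argument in $\br'$ shows that each term vanishes. The image thus
determines every $B_{ij}$, and then
\begin{equation}
u=\frac{B_{11}+B_{22}+J_0(d)(B_{12}+B_{21})}{\sigma_\infty}
+\frac{B_{12}-B_{21}}{2i\,\im\gamma}.\label{inverse}
\end{equation}
The two fractions are $u_+$ and $u_-$. Since $\sigma_\infty$ is also
fixed by the image, the only tip parameters that must be known in
advance are $\bd$ and $\im\gamma$.

It remains to show that both conditions are needed. If $\im\gamma=0$,
then $f$ and $f^t$ have the same image by (I). If the copies share a
point $\by_0$, then both points $\by_j=\by_0-\bd_j$ lie in $\Omega$,
because $\bd_2=-\bd_1$. Consider
\begin{equation}
\delta f=M^t(\theta,\theta')\,e^{-i(\bn+\bn')\cdot\by_0}
\sin(\theta-\theta').
\end{equation}
This nonzero amplitude comes from dipole sources at $\by_1$ and
$\by_2$. Since $MM^t$ is symmetric, $(M\,\delta f)_+=0$, and $\delta f$
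is invisible.

Unitarity does not remove this ambiguity. The change $\delta S$
associated with $\delta f$ acts within the space spanned by the four
functions $e^{-i\bn\cdot\by_j\pm i\theta}$. Rescale it to have norm at
most 2, and take its polar decomposition $\delta S=2VQ$ in that space,
with $V$ unitary and $0\le Q\le1$. The matrices
$V(i\sqrt{1-Q^2}\pm Q)$, extended by the identity, are both unitary.
They have sources in $\Omega$ and differ by $\delta S$, so they have
the same image. This completes the proof of (II).

Results (I) and (II) concern exact data. To discuss noise we turn to a
free moment at the origin, meaning an impurity whose state is
invariant under rotations in the plane. Its amplitude depends only on
$\alpha=\theta-\theta'$,
\begin{equation}
f(\alpha)=\sum_{|m|\le L}f_me^{im\alpha},\qquad
f_m=\tfrac12(-1)^m(S_m-1),\qquad |S_m|\le1,\label{free}
\end{equation}
and we suppose that only angular momenta up to some $L\ge1$ scatter.
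The $S_m$ give the phase shifts and also the inelastic cross section
$\sum_m(1-|S_m|^2)$ \cite{Zarand}. We use the scan of Ref.~\cite{FB},
in which the protrusions are at $(x,\pm d/2)$ and the impurity, of
radius less than $d/2$, passes between them. With $x=(d/2)\cot(\alpha/2)$
and $0<\alpha<2\pi$, Eqs.~(\ref{graf}) and (\ref{U}) give exactly
\begin{equation}
\sigma-\sigma_\infty=\re\sum_m f_m\,h_m(r)^2
\left(1+\gamma e^{im\alpha}+\gamma^*e^{-im\alpha}\right),\qquad
r=\frac{d}{2\sin(\alpha/2)}.\label{scan}
\end{equation}

As an example, let a $d$-level on resonance have $m=\pm2$ with
probabilities $(1\pm P)/2$. Then $f=-\cos2\alpha-iP\sin2\alpha$. The
orientation-averaged resonance of Ref.~\cite{FB} corresponds to $P=0$.
By (I), no tip with real $C$ is sensitive to $P$. With a flux, the scan
acquires the asymmetry
\begin{equation}
\sigma(x)-\sigma(-x)=4P\,\im\gamma\,\sin2\alpha\,
\left[J_2(r)^2-Y_2(r)^2\right],
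\end{equation}
which gives the size and sign of the orbital polarization.

More generally, if $\im\gamma\ne0$, any segment of the scan determines
all the $S_m$. To see this, suppose that the right side of
Eq.~(\ref{scan}) vanishes on a segment, and hence for all $x$. Take its
even part in $x$, and its odd part divided by $\sin\alpha$. Since
$\cos\alpha=1-d^2/2r^2$, each is the real part of a function
$Z(r)=\sum_{m\ge0} z_m\,q_m(r^{-2})\,h_m(r)^2$. For the even part
$z_0=f_0$, $z_m=f_m+f_{-m}$ and $q_m=1+2\,\re\gamma\cos m\alpha$. For the
odd part $m\ge1$, $z_m=f_m-f_{-m}$ and
$q_m=-2\,\im\gamma\sin m\alpha/\sin\alpha$. In both cases the $q_m$ are
nonzero polynomials in $r^{-2}$ of nondecreasing degree.

The function $Z$ is analytic for $\re r>0$, and it is $O(e^{-2\im r})$
for $\re r\ge1$. Its real part vanishes on the real axis, so by Schwarz
reflection it is $O(e^{-2|\im r|})$ in that half-plane. A bounded
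analytic function in a half-plane that decays exponentially along the
boundary is zero \cite{Titchmarsh}. As $r\to0$, $h_m^2$ grows as
$r^{-2m}$ (as $\ln^2r$ for $m=0$), so the highest term of $Z$ cannot be
cancelled. Hence all $z_m$, and all $f_m$, vanish.

We measure the sensitivity to noise by
\begin{equation}
{\cal A}=\sup\frac{\|f-\tilde f\|}{\sup|\sigma-\tilde\sigma|},\qquad
\|f\|=\max|f|.
\end{equation}
The inner supremum is over the tip positions used, and the outer one is
over distinct amplitudes of the form (\ref{free}). If each reading has
an error of at most $\eta$, any amplitude that fits the data within
$\eta$ is correct to $2{\cal A}\eta$. For small $\eta$ no method of
analysis can guarantee an error below ${\cal A}\eta$.

{\it (III) Let $\kappa=2\min(\re\gamma,|\im\gamma|)>0$,
$\Lambda=L^2+1/4$ and $d\ge100\Lambda/\kappa$. Then the two-protrusion
line scan has
\begin{equation}
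\pi d/8\le{\cal A}_2\le 40\,Ld/\kappa.\label{A2}
\end{equation}
For reciprocal moments the same holds with $\kappa=2\,\re\gamma$, and
no flux is needed. A single protrusion that images the whole region
$r\ge\rho$, where $\rho\ge L$, has
\begin{equation}
{\cal A}_1\ge\rho\,(2\rho/L)^L,\label{A1}
\end{equation}
even for reciprocal moments.}

To prove the upper bound, let $f\ne0$ now denote the difference of two
amplitudes, and let $\delta\sigma$ be the difference of their scans,
with $\sup|\delta\sigma|=\epsilon$. Define
\begin{equation}
g(\alpha)=f(0)+\gamma f(\alpha)+\gamma^*f(-\alpha)
=f(0)+2\,\re\gamma\,f_+(\alpha)+2i\,\im\gamma\,f_-(\alpha).
\end{equation}
Setting $\alpha=0$ gives $|f(0)|\le\|g\|$. The even and odd parts then
give $\|f_+\|\le2\|g\|/\kappa$ and $\|f_-\|\le\|g\|/\kappa$, so
\begin{equation}
\|f\|\le3\|g\|/\kappa.\label{fg}
\end{equation}
This is the only step that uses $\im\gamma$, and it does not do so
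when $f_-=0$.

We next bound the near-field corrections. Write
$h_m=\sqrt{2/\pi r}\,e^{i(r-\pi/4)}w_m$ and $\lambda=m^2-1/4$. Bessel's
equation becomes
\begin{equation}
w_m(r)=1+\lambda\int_r^\infty e^{i(s-r)}\sin(s-r)\,w_m(s)\,
\frac{ds}{s^2}.
\end{equation}
Iteration gives a power series in $\lambda$ whose $j$th coefficient is
independent of $m$ and is at most $r^{-j}/j!$ in modulus. Hence
$w_m^2=1+\sum_{j\ge1}\beta_j(r)\lambda^j$, with
$|\beta_j|\le(2/r)^j/j!$. Multiplying $f_m$ by $\lambda$ amounts to
applying $-\partial_\alpha^2-1/4$ to $f$. By Bernstein's inequality
$\|f'\|\le L\|f\|$ \cite{Zygmund}, this operator has norm at most
$\Lambda$. Since $r\ge d/2$ and $\kappa\le1$, for every angle $\varphi$
\begin{equation}
\Big|\sum_mf_m(w_m^2-1)e^{im\varphi}\Big|\le
\left(e^{2\Lambda/r}-1\right)\|f\|\le
\left(e^{\kappa/25}-1\right)\|f\|\le\frac{\kappa}{24}\|f\|.
\end{equation}
We use this at $\varphi=0,\pm\alpha$ in Eq.~(\ref{scan}). With
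$1+2|\gamma|\le2$ and Eq.~(\ref{fg}) it gives
\begin{equation}
\left|\frac{\pi r}{2}\,\delta\sigma
-\im\!\left[e^{2ir}g(\alpha)\right]\right|\le\frac{\|g\|}{4}.
\label{far}
\end{equation}

It remains to find a point of the scan where the second term is large.
Let $|g|$ be greatest at $\alpha_0$, where its phase is $\chi$. Since
$r(2\pi-\alpha)=r(\alpha)$, we may take $0\le\alpha_0\le\pi$. The
function $\re(e^{-i\chi}g)$ has a maximum at $\alpha_0$, and its second
derivative is bounded by $L^2\|g\|$. It is therefore at least
$\|g\|/2$ for $|\alpha-\alpha_0|\le1/L$. In this window
$|g|\ge\|g\|/2$, and the phase of $g$ stays within $\pi/3$ of $\chi$.

Choose the interval $[\alpha_0-1/L,\alpha_0]$ if $\alpha_0\ge3/(2L)$,
and $[1/(2L),1/L]$ otherwise. It lies in the window, and on it
$1/(2L)\le\alpha\le\pi$, so that $r\le2.03\,Ld$. From $r'(\pi)=0$ and
$r''\ge d/8$ we have $|r'|\ge(\pi-\alpha)d/8$. Thus $r$ changes across
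the interval by at least $d/(16L^2)>6$. The phase of $e^{2ir}g$ then
changes by more than $12-2\pi/3>\pi$, so $e^{2ir}g$ is purely imaginary
somewhere in the interval. At that point Eqs.~(\ref{far}) and
(\ref{fg}) give
\begin{equation}
\frac{\pi r}{2}\,\epsilon\ge\frac{\|g\|}{2}-\frac{\|g\|}{4}
\ge\frac{\kappa\|f\|}{12}.
\end{equation}
Hence $\|f\|\le6\pi r\epsilon/\kappa<40\,Ld\,\epsilon/\kappa$. For the
lower bound in Eq.~(\ref{A2}), let the two moments differ only in
$f_0$. Since $|H_0(r)|^2\le2/(\pi r)$, Eq.~(\ref{scan}) gives
$\epsilon\le8\|f\|/(\pi d)$.

To prove Eq.~(\ref{A1}) we use the forward-peaked difference
$f=\sin^{2L}(\alpha/2)$, which is even and has $\|f\|=1$. A small
multiple of it may be added to the moment with $S_m=0$ for $|m|\le L$
without violating $|S_m|\le1$. We need three standard facts about
modified Bessel functions \cite{DLMF}:
\begin{gather}
h_m(r)=\frac{2}{\pi i}K_m(-ir),\qquad
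|K_0(z)|\le\sqrt{\frac{\pi}{2|z|}}\,e^{-\re z}\quad(\re z\ge0),
\nonumber\\
K_m(z)^2=2\int_0^\infty K_0(2z\cosh t)\cosh(2mt)\,dt\quad(\re z>0).
\end{gather}
For this $f$, $\sum_mf_m\cosh2mt=(-1)^L\sinh^{2L}t$. Taking $z>0$ and
substituting $\cosh t=1+s/z$, we obtain
\begin{equation}
\sum_mf_mK_m(z)^2=\frac{2(-1)^L}{z^{L+1/2}}\int_0^\infty K_0(2z+2s)\,
s^{L-1/2}\left(2+\frac sz\right)^{L-1/2}ds.
\end{equation}
Both sides continue analytically to $z=-ir$. There $|2z+2s|\ge2r$, and
$|2+s/z|\le2e^{s/4r}$ because $1+y^2\le e^y$ for $y\ge0$. For $r\ge L$
the integral is then bounded by a gamma function:
\begin{equation}
|u(\br,\br)|\le\frac{2\,\Gamma(L+\frac12)}{\pi^{3/2}\,r^{L+1}}
\left(1-\frac{L}{8r}\right)^{-L-1/2}
\le\frac1r\left(\frac{L}{2r}\right)^L .
\end{equation}
The last step uses $1-L/(8r)\ge7/8$ and Stirling's bound
$\Gamma(L+\frac12)\le\sqrt{2\pi}\,(L/e)^L$. A single protrusion has
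$\delta\sigma=\re u(\br,\br)$, so Eq.~(\ref{A1}) follows, and (III) is
proved.

The two tips can now be compared. At the same closest approach,
$\rho=d/2$, the sensitivity to noise grows as $\rho$ for two
protrusions and at least as $\rho^{L+1}$ for one. Suppose instead that
the single protrusion may come as close as $\rho=L$, the classical
turning point of the highest partial wave. It still has
${\cal A}_1\ge L\,2^L$, while two protrusions at $d=100\Lambda/\kappa$
have ${\cal A}_2\le5000\,L^3/\kappa^2$. The flux can be tuned to make
$\kappa=\sqrt2\,|\gamma|$. We have not optimized the constants, and in
practice $d$ is limited by the coherence length of the tip, beyond
which $|\gamma|$ decays.

Linear growth with $d$ also holds without rotational symmetry. Let
$f_{mn}$ be arbitrary for $|m|,|n|\le L$ and zero otherwise. Fix $C$
with $\re\gamma\,\im\gamma\ne0$, and use the image over $R>d$. Then
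${\cal A}_2/d$ stays bounded as $d\to\infty$. If it did not, there would
be a sequence of differences with $\|f\|=1$, $d\to\infty$ and
$d\,\epsilon\to0$, and we could take $f$ to converge. Put
$\bR=d\,{\bf X}+\by$, with ${\bf X}$ fixed, not parallel to $\bd$, and
$|{\bf X}|>1$. Let $\bn_j$, at angle $\theta_j$, be the direction of
${\bf X}+\bd_j/d$. By Eq.~(\ref{graf}), along a subsequence
$d\,\delta\sigma$ tends to the real part of a sum of three plane waves
in $\by$, with wavevectors $2\bn_1$, $2\bn_2$ and $\bn_1+\bn_2$. This
limit is zero and $0<|\bn_1+\bn_2|<2$, so the third wave is absent.
Its amplitude is a nonzero multiple of
$(\gamma f+\gamma^*f^t)(\theta_1,\theta_2)$. As ${\bf X}$ varies these
angles cover an open set, so $\gamma f+\gamma^*f^t\equiv0$. Then
$\re\gamma\,f_+=\im\gamma\,f_-=0$, which contradicts $\|f\|=1$.

We have shown that a second protrusion serves two separate purposes.
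It moves wide-angle scattering into the leading order of the signal,
and with a flux it reveals the nonreciprocal scattering that is absent
from every image taken with a time-reversal-symmetric tip. One rigid
tip, which is only translated, then determines the complex Green
function between any two points outside the impurity. Our noise bounds
require finitely many partial waves and an extended scan; we claim no
stability for continuation from a small patch. The extension to
anisotropic bands and to the superconducting samples also considered
in Ref.~\cite{FB} is not treated here.

\end{document}
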